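\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{exmp}[thm]{Example}

\title{Quadratic geometries over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kestner and Ramsey studied infinite dimensional orthogonal spaces and quadratic geometries over algebraically closed and pseudo-finite fields. We allow an arbitrary field $K$, possibly with extra structure. We (a) show that the resulting theories are complete exactly when $K$ has finite $u$-invariant, and (b) prove that such a structure is NSOP$_1$ if and only if $K$ is NSOP$_1$ and the Witt index is infinite. We also (c) find their exact place in the higher arity hierarchy: in characteristic $2$, the structure is NFOP$_{2n}$ if and only if $K$ is NFOP$_n$, and NFOP$_{2n+1}$ if and only if $K$ is NIP$_n$. For (c) we prove a composition lemma for the functional order property in all arities.
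\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

This paper asks how far the model theory of a quadratic form is controlled by its field of scalars. An \emph{orthogonal space} is a vector space with a quadratic form whose polar form is non-degenerate. A \emph{quadratic geometry}, in characteristic $2$, carries an affine space of quadratic forms sharing one polar form. Over finite fields, both are among the basic geometries of Cherlin and Hrushovski \cite{CHr}. Kestner and Ramsey \cite{KR} began their study over infinite fields of characteristic $2$. They described the model companions and the pseudo-finite completions, showed that these are NSOP$_1$, and proved NFOP$_2$ over algebraically closed fields.

We remove the restriction on the field, which may be imperfect and may carry extra structure. The relevant invariant is the Witt index. When it is infinite, the theory is determined by that of the field and eliminates quantifiers relative to it. Infinite dimension forces infinite Witt index exactly when the field has finite $u$-invariant (Theorems \ref{thm:class} and \ref{thm:geom}). In characteristic $2$ this covers all perfect, PAC, NTP$_2$ and NIP$_n$ fields. Our principal result places these theories on the neostability map.

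\begin{main}
Let $M$ be an infinite dimensional orthogonal space or quadratic geometry over an infinite field $K$, and let $T=\mathrm{Th}(M)$.
\begin{enumerate}
\item $T$ is NSOP$_1$ if and only if $K$ is NSOP$_1$ and $M$ has infinite Witt index.
\item Suppose that $K$ has characteristic $2$ or that $M$ has infinite Witt index. For every $n\geq1$, $T$ is NFOP$_{2n}$ if and only if $K$ is NFOP$_n$. Each of NIP$_{2n}$, NFOP$_{2n+1}$ and NIP$_{2n+1}$ holds of $T$ if and only if $K$ is NIP$_n$.
\item Suppose that $M$ has infinite Witt index. Each of NSOP$_n$ (for $n\geq3$), NSOP and NATP holds of $T$ if and only if it holds of $K$.
\end{enumerate}
\end{main}

The closest earlier results concern bilinear forms, whose model theory goes back to Granger \cite{Gra}. Bossut \cite{Bos} proved quantifier elimination and preservation of NSOP$_1$ for symmetric forms, under a condition which in characteristic other than $2$ amounts to infinite Witt index. Chernikov and Hempel \cite{CH3} proved both for alternating multilinear forms. Part (1) shows that Bossut's condition is necessary for NSOP$_1$: over any field, an infinite dimensional anisotropic space has SOP$_2$. For alternating and certain symmetric forms, the characterizations of NIP$_2$ and NFOP$_2$ in (2) are due to Chernikov and Hempel \cite{CH2} and to Abd Aldaim, Conant and Terry \cite{ACT}, respectively.

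Part (2) needs a new general result, Theorem \ref{thm:comp}: composing a formula of an NFOP$_n$ theory with arbitrary $k$-ary functions gives an NFOP$_{nk}$ relation. The case $n=1$, $k=2$ is in \cite{ACT}. The analogue for NIP$_n$ was recently proved by Chernikov and He \cite{CHe}, and we follow their scheme of removing and compressing supports. For the functional order property, removing a support can create new ones, and we control this by working with shifted complexes.

In characteristic $0$, the hypothesis on the Witt index cannot be dropped from (2) or from the NATP case of (3) (Example \ref{ex:wild}). We do not know whether it is needed for (3) in characteristic $2$, nor whether an NSOP$_1$ field can have infinite $u$-invariant.

\section{Orthogonal Spaces}

\subsection{The basic theory}
Fix a language $L_K$ containing the language of rings, and a complete $L_K$-theory $T_K$ of fields, of any characteristic. Model-theoretic properties of a field always refer to $T_K$. The language $L_O$ has a sort $K$ carrying $L_K$ and a sort $V$, with symbols for the vector space operations and for $q:V\to K$. As in \cite{KR}, it also has predicates for linear independence, and functions giving the coordinates of a vector with respect to an independent tuple. In an orthogonal space, $q$ is a quadratic form and $\beta(x,y)=q(x+y)-q(x)-q(y)$ is non-degenerate.

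A vector $v$ is \emph{singular} if $q(v)=0$, and a space is \emph{anisotropic} if it has no non-zero singular vector. The \emph{Witt index} is the supremum of the dimensions of the subspaces on which $q$ vanishes. We write $H$ for the hyperbolic plane, and $u(K)$ for the supremum of the dimensions of the finite dimensional anisotropic orthogonal spaces over $K$. The value $u(K)$ depends only on $T_K$. The \emph{Gram tuple} $G(\bar v)$ of a tuple of vectors lists the $q(v_i)$ and the $\beta(v_i,v_j)$ for $i<j$.

The following is standard; see \cite[Chapter II]{EKM} for the finite dimensional theory, to which it reduces.

\begin{fact}\label{fact:lin}
Let $V$ be an orthogonal space and $U$ a finite dimensional subspace.
\begin{enumerate}
\item Every linear functional on $U$ is the restriction of some $\beta(v,-)$.
\item $U$ lies in a finite dimensional non-degenerate subspace $U'$, and $V=U'\oplus U'^\perp$.
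\item $V$ has finite Witt index $n$ if and only if $V\cong H^n\perp V_0$ with $V_0$ anisotropic.
\end{enumerate}
\end{fact}

\subsection{Elimination of quantifiers}
In characteristic other than $2$, the next lemma and the resulting quantifier elimination are in \cite{Bos}. Our syntactic proof is in the spirit of \cite{SAH} and works in all characteristics.

\begin{lem}\label{lem:ext}
Suppose $V$ has infinite Witt index, $U\subseteq V$ is finite dimensional, $\lambda$ is a functional on $U$, and $c\in K$. Then there is $v\notin U$ with $\beta(v,-)|_U=\lambda$ and $q(v)=c$.
\end{lem}

\begin{proof}
Choose $v_0$ representing $\lambda$, and put $U'=U+Kv_0$. A subspace of dimension greater than $2\dim U'$ on which $q$ vanishes contains some $e\in U'^\perp\setminus U'$. By Fact \ref{fact:lin}(1), there is $f\in U'^\perp$ with $\beta(e,f)=1$. Then $v=v_0+f+te$ represents $\lambda$, and $q(v)=q(v_0)+q(f)+t$ equals $c$ for a suitable $t$. Finally $v\notin U$, since $\beta(v,e)=1$.
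\end{proof}

\begin{prop}\label{prop:flat}
For every $L_O$-formula $\varphi(\bar x,\bar z)$, with $\bar x$ in the sort $V$ and $\bar z$ in the sort $K$, there is an $L_K$-formula $\varphi^\flat$ such that
$$\varphi(\bar v,\bar c)\iff\varphi^\flat(G(\bar v),\bar c)$$
in every orthogonal space of infinite Witt index, whenever $\bar v$ is linearly independent.
\end{prop}

\begin{proof}
Replace the independence predicates and coordinate functions by their definitions. We use induction on the number of vector quantifiers, and then on length. By induction on terms, each field term equals an $L_K$-term in $G(\bar x)$ and $\bar z$, and each vector term is a linear combination of $\bar x$ with such coefficients. For independent $\bar v$, an equation between vector terms holds if and only if the coefficients agree. This handles atomic formulas. Connectives and field quantifiers are immediate.

Let $\varphi$ be $\exists y\,\psi(\bar x,y,\bar z)$ with $y$ a vector variable, and let $\psi_0(\bar x,\bar\lambda,\bar z)$ be $\psi(\bar x,\sum\lambda_ix_i,\bar z)$. There is a witness in the span of $\bar v$ if and only if $\exists\bar\lambda\,\psi_0^\flat(G(\bar v),\bar\lambda,\bar c)$. By Lemma \ref{lem:ext}, there is a witness outside the span if and only if $\exists\bar s\,\psi^\flat(G(\bar v),\bar s,\bar c)$, where $\bar s$ stands for the entries of $G(\bar v,y)$ involving $y$. Let $\varphi^\flat$ be the disjunction of these two formulas.
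\end{proof}

For an arbitrary tuple $\bar v$, choose a subtuple $\bar v_B$ which is a basis of its span, and let $\bar\lambda$ list the coordinates of $\bar v$ in that basis. Substituting into $\varphi$ and applying the proposition gives an $L_K$-formula $\varphi_B^\flat$, depending only on $\varphi$ and $B$, with
\begin{equation}\label{eq:basis}
\varphi(\bar v,\bar c)\iff\varphi_B^\flat(G(\bar v_B),\bar\lambda,\bar c).
\end{equation}

\subsection{Completions}

\begin{thm}\label{thm:class}
The theory of orthogonal spaces of infinite Witt index over models of $T_K$ is complete, and it eliminates vector quantifiers. If $u(K)<\infty$, it is the theory of all infinite dimensional orthogonal spaces over models of $T_K$. If $u(K)=\infty$, the latter theory has infinitely many completions.
\end{thm}

\begin{proof}
An infinite orthogonal sum of hyperbolic planes is a model. Completeness is Proposition \ref{prop:flat} for sentences. Quantifier elimination follows from \eqref{eq:basis}, since the choice of $B$ is a quantifier-free case distinction and $\bar\lambda$ is given by terms.

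By Fact \ref{fact:lin}(2) and (3), an infinite dimensional space of finite Witt index has anisotropic non-degenerate subspaces of unbounded finite dimension, so $u(K)=\infty$. Conversely, if $u(K)=\infty$, an ultraproduct gives an infinite dimensional anisotropic space $V_0$ over a model of $T_K$. The spaces $H^n\perp V_0$ have distinct Witt indices, hence distinct theories.
\end{proof}

In characteristic $2$ we write $K^2$ for the subfield of squares, and put $\wp(x)=x^2+x$. The first two criteria below are classical.

\begin{lem}\label{lem:u}
Let $K$ have characteristic $2$. Then $u(K)<\infty$ if $K$ is PAC, if $[K:K^2]<\infty$, or if $\wp(K)$ has finite index in $(K,+)$.
\end{lem}

\begin{proof}
A non-degenerate quadric in at least three variables is absolutely irreducible, which settles the PAC case. An orthogonal space of dimension $2r$ has an $r$-dimensional subspace on which $\beta$ vanishes. There $q$ is additive and $q(\lambda v)=\lambda^2q(v)$, so $q$ has a non-trivial zero if $r>[K:K^2]$.

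In the last case we may therefore assume that $K$ is infinite. Suppose there is an anisotropic orthogonal space of dimension $4$. After scaling $q$, it is the orthogonal sum of planes with bases $x,y$ and $e,f$, where $q(x)=\beta(x,y)=\beta(e,f)=1$. The additive groups $N_e=\{s:s^2q(e)\in\wp(K)\}$ and $N_f=\{t:t^2q(f)\in\wp(K)\}$ have finite index in $K$.

For a non-zero additive map $\chi:K\to\mathbb F_2$, the maps $s\mapsto\chi(st)$ are distinct for distinct $t$, so only finitely many of them vanish on $N_e$. Also, only finitely many $\chi$ vanish on $\wp(K)$. As $N_f$ is infinite, there is $t\in N_f$ such that no non-zero $\chi$ vanishes on $tN_e+\wp(K)$. Thus $tN_e+\wp(K)=K$, and we may pick $s\in N_e$ with $st+q(y)\in\wp(K)$. Now
$$q(rx+y+se+tf)=\wp(r)+q(y)+st+s^2q(e)+t^2q(f)$$
vanishes for some $r$, a contradiction.
\end{proof}

\begin{fact}\label{fact:AS}
Let $K$ be an infinite field of characteristic $2$. If $K$ is NIP$_n$ for some $n$, then $\wp(K)=K$ \cite{KSW,Hem}. If $K$ is NTP$_2$, then $\wp(K)$ has finite index \cite[Theorem 3.1]{CKS}.
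\end{fact}

Spaces of finite Witt index can be far more complicated than their fields.

\begin{exmp}\label{ex:wild}
Let $\Gamma=\bigoplus_\omega\mathbb Z$, ordered lexicographically, and let $K=k((t^\Gamma))$. Here either $k=\mathbb C$ and $\nu=x^2$, or $k=\mathbb F_2$ and $\nu=x^2+xy+y^2$. Since $\nu$ is anisotropic over $k$, Hensel's lemma shows that its values on non-zero vectors over $K$ are exactly the elements with valuation in $2\Gamma$. Given an infinite $X\subseteq\Gamma/2\Gamma$, let $V_X$ be the orthogonal sum of the forms $t^\gamma\nu$, where $\gamma$ runs over representatives of $X$. Then $V_X$ is anisotropic, and its non-zero values are the elements whose valuation lies in a class from $X$. So $V_X$ interprets $(\Gamma/2\Gamma,+,X)$.

Take a basis $c,d,b_0,b_1,\dots$ of $\Gamma/2\Gamma$ and any graph on the $b_i$. Let $X$ consist of all $b_i$, $b_i+c$ and $b_i+d$, together with $b_i+b_j$ for each edge. The vertices are the $x$ with $x,x+c,x+d\in X$, so $V_X$ interprets the graph. For a suitable graph it interprets arithmetic, and so has ATP and IP$_n$ for all $n$. However, $\mathbb C((t^\Gamma))$ is NIP \cite[Appendix A]{Sim}, and hence NATP.
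\end{exmp}

\section{Quadratic Geometries}

\subsection{The basic theory}
In this section $K$ has characteristic $2$. A \emph{quadratic geometry} $(V,K,Q)$ consists of a vector space with a non-degenerate alternating form $\beta$, and a non-empty set $Q$ of quadratic forms with polar form $\beta$. The group $V$ acts regularly on $Q$ by
$$(q+v)(w)=q(w)+\beta(v,w)^2.$$
The language $L_Q$ is that of $L_O$ without $q$, together with the sort $Q$ and symbols for $\beta$, evaluation, the action, and the difference map $Q\times Q\to V$.

The forms $q$ and $q+v$ agree on $v^\perp$, so their Witt indices differ by at most $1$. We say that the geometry has \emph{infinite Witt index} if one, equivalently every, $q\in Q$ does. After naming some $q_*\in Q$, the map $v\mapsto q_*+v$ identifies $Q$ with $V$, and the geometry becomes a definitional expansion of the orthogonal space $(V,q_*)$. Every orthogonal space over $K$ arises in this way.

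Over an imperfect field there is an extra invariant. The class $\bar q(v)=q(v)+K^2$ in $K/K^2$ does not depend on $q\in Q$.

\subsection{Completions}

\begin{thm}\label{thm:geom}
The theory of quadratic geometries of infinite Witt index over models of $T_K$ is complete. It eliminates quantifiers over $V$ and $Q$ after adding the sort $K/K^2$, the quotient map and $\bar q$. It does so in $L_Q$ itself if and only if $K$ is perfect. The theory of all infinite dimensional quadratic geometries over models of $T_K$ is complete if and only if $u(K)<\infty$.
\end{thm}

\begin{proof}
Both claims about completeness follow from Theorem \ref{thm:class} by naming $q_*$. For the negative direction, note that having an anisotropic form in $Q$ is expressed by a sentence.

If a formula has a free variable $q_1$ of sort $Q$, write each other such variable $q_i$ as $q_1+(q_i-q_1)$, and apply Theorem \ref{thm:class} to $(V,q_1)$. For a formula $\varphi(\bar x,\bar z)$ with no such variable, we reduce to independent $\bar v$ as in \eqref{eq:basis}. Then $\varphi(\bar v,\bar c)$ is equivalent to $\varphi^\flat(G(\bar v),\bar c)$, where $G(\bar v)$ may be computed with any $q\in Q$. By Fact \ref{fact:lin}(1), as $q$ varies, $(q(v_i))_i$ ranges over all $\bar s$ with $s_i+K^2=\bar q(v_i)$. So $\varphi(\bar v,\bar c)$ is equivalent to
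$$\exists\bar s\,\Big(\bigwedge_i s_i+K^2=\bar q(v_i)\ \wedge\ \varphi^\flat\big(\bar s,(\beta(v_i,v_j))_{i<j},\bar c\big)\Big).$$

If $K$ is perfect, the first conjunct is trivial. Otherwise, Lemma \ref{lem:ext} gives non-zero $v,v'$ with $\bar q(v)=0\neq\bar q(v')$. The $L_Q$-substructures $(Kv,K,\emptyset)$ and $(Kv',K,\emptyset)$ are isomorphic over $K$, but the formula $\exists q\,(q(x)=0)$ separates $v$ from $v'$.
\end{proof}

\subsection{The Witt defect}
Following \cite{KR}, a \emph{Witt defect} on an infinite dimensional geometry is a map $\omega:Q\to\{0,1\}$ such that $\omega(q_1)=\omega(q_2)$ exactly when $q_1(q_1-q_2)\in\wp(K)$. It is definable from any $q_*\in Q$, so the Main Theorem applies equally with $\omega$ in the language.

\begin{prop}
An infinite dimensional quadratic geometry with Witt defect has infinite Witt index. Its theory is determined by $T_K$, together with the constant value of $\omega$ in the case $\wp(K)=K$.
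\end{prop}

\begin{proof}
Modulo $\wp(K)$ we have $(q_*+v)(v+w)\equiv q_*(v)+q_*(w)$. Hence the values of $q_*$ lie in at most two cosets of $\wp(K)$, one of which is $\wp(K)$. Their union is a group, so it contains every value of $\beta$ and equals $K$. By Lemma \ref{lem:u} and Theorem \ref{thm:class}, the Witt index is infinite. If $\wp(K)\neq K$, then $\omega$ takes both values, since $q_*$ is onto, and we may choose $q_*$ with $\omega(q_*)=0$. In either case the structure is determined by $(V,q_*)$ and $\omega(q_*)$, so Theorem \ref{thm:class} applies.
\end{proof}

\section{Neostability}

The properties considered here are unaffected by naming parameters. Hence it suffices to prove the Main Theorem for orthogonal spaces. From now on $K$ is infinite, and we work in monster models.

\subsection{A composition lemma}
In this subsection $T_0$ is an arbitrary complete theory. For a finite set $I$, a \emph{box} is a product $A=\prod_{t\in I}A_t$ of finite non-empty linear orders, called its \emph{sides}. For $S\subseteq I$ we write $A_S=\prod_{t\in S}A_t$. An embedding of boxes is given by increasing maps on the sides.

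\begin{defn}
Let $d\geq1$. A formula $\varphi(x_0,\dots,x_d)$ has \emph{IP$_d$} if, for every subset $R$ of every box $A_0\times\dots\times A_d$, there are tuples $a^t_i$, for $i\in A_t$, such that
$$\varphi(a^0_{e_0},\dots,a^d_{e_d})\iff e\in R.$$
It has \emph{FOP$_d$} if this holds for all $R$ that are downward closed in the last coordinate.
\end{defn}

By compactness these are the usual definitions \cite[Section 2]{ACT}. Stability is NFOP$_1$. For theories, NFOP$_d\Rightarrow{}$NIP$_d\Rightarrow{}$NFOP$_{d+1}$, where the second implication comes from boxes whose last side is a point.

\begin{thm}\label{thm:comp}
Let $n,k\geq1$. Let $\psi(x_0,\dots,x_{nk})$ be obtained from a formula of $T_0$ by substituting arbitrary functions, each depending on at most $k$ of the tuples $x_t$. If $T_0$ is NFOP$_n$, then $\psi$ is NFOP$_{nk}$. If $T_0$ is NIP$_n$, then $\psi$ is NIP$_{nk}$.
\end{thm}

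The second assertion is the theorem of Chernikov and He \cite{CHe}. Our induction needs it, so we prove the two together. In the terminology of Walsberg \cite{Wal}, the first shows that a theory which is locally $k$-trace definable in a stable theory is NFOP$_k$.

A \emph{complex} is a non-empty family $\Delta$ of subsets of $I$, called \emph{faces}, which is closed under subsets. A \emph{$\Delta$-array} on a box $A$ is a family of tuples $a_u$, for $S\in\Delta$ and $u\in A_S$, whose sorts depend only on $S$. Given a formula $\rho$, the array \emph{defines} the set
$$\{e\in A:\ \models\rho((a_{e|S})_{S\in\Delta})\}.$$
We say that $\Delta$ \emph{shatters} if, for some fixed $\rho$, every subset of every box is defined by a $\Delta$-array. Given a distinguished index $*\in I$, we say that $\Delta$ \emph{orders} if this holds for the subsets that are downward closed in the coordinate $*$.

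We treat the two cases in parallel. In the shattering case, a \emph{marking} of $A$ is just a subset of $A$. In the ordering case, put $I'=I\setminus\{*\}$. A \emph{marking} is then a linear order $\prec$ on $A_{I'}\sqcup A_*$ extending the order of $A_*$, and its associated subset is $\{(e,j):j\prec e\}$. Every subset that is downward closed in $*$ arises in this way. Markings restrict to sub-boxes. The ordered markings are the index structures of \cite{ACT}, and the next lemma is a form of the generalized indiscernibles of \cite{ACT} and \cite{CPT}. We derive it from the following case of the Ramsey theorem for finite ordered relational structures.

\begin{fact}[\cite{AH,NR}]\label{fact:NR}
Fix an index set and $s\geq1$, and consider boxes whose elements are labelled by $\{1,\dots,s\}$. For labelled boxes $B_0,B$ and $r\geq1$, there is a labelled box $C$ such that, for every $r$-colouring of the copies of $B_0$ in $C$, some copy of $B$ has all of its copies of $B_0$ of one colour.
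\end{fact}

\begin{lem}\label{lem:types}
Suppose $\Delta$ shatters, or orders, via $\rho$. We can assign to each marked box $(A,m)$ a complete type $p_{A,m}$ of a $\Delta$-array on $A$ defining the associated subset, in such a way that these types are compatible with all embeddings of marked boxes.
\end{lem}

\begin{proof}
Any finitely many marked boxes embed in a single one. By compactness, it therefore suffices to fix a marked box $A$ and a finite set $\Phi$ of formulas in arrays on sub-boxes, and to find an array on $A$ which defines the associated subset and has the same $\Phi$-type on isomorphic marked sub-boxes. In the shattering case, apply Fact \ref{fact:NR} with $s=2$, once for each type of sub-box.

In the ordering case, take $s$ large and write $[s]=\{1,\dots,s\}$. Let $B$ be an $[s]$-labelled box indexed by $I'$ which contains a copy of every labelling of $A_{I'}$. For any labelled box $(C,c)$, there is an array on $C\times[s]$ defining $\{(e,j):j<c(e)\}$. By repeated use of Fact \ref{fact:NR}, we obtain such an array on $B\times[s]$ whose $\Phi$-type on a sub-box $B'\times J$ depends only on $J$ and on the labelled isomorphism type of $B'$.

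Let $D$ be a marked sub-box of $A$, and let $Y\subseteq[s]$ have size $|D_{I'}|+|D_*|$. The increasing bijection from $(D_{I'}\sqcup D_*,\prec)$ to $Y$ labels $D_{I'}$ and embeds $D_*$ in $[s]$, so it determines a $\Phi$-type. The number of $\Phi$-types does not depend on $s$. By Ramsey's theorem there is $Y_0\subseteq[s]$ of size $|A_{I'}|+|A_*|$ such that, for each $D$, this $\Phi$-type is the same for all $Y\subseteq Y_0$. The copy of $A$ in $B\times[s]$ given by $Y_0$ carries the required array.
\end{proof}

For a complex $\Gamma$, let $\Gamma^*$ be the complex obtained by adding $(S\setminus\{t\})\cup\{*\}$ for all $t\in S\in\Gamma$. We call $\Gamma$ \emph{shifted} if $\Gamma^*=\Gamma$.

\begin{lem}\label{lem:remove}
In the setting of Lemma \ref{lem:types}, let $\Gamma\subseteq\Delta$ be a complex. Suppose that, for some box $A$, the restriction of $p_{A,m}$ to the $\Gamma$-entries depends on $m$. Then $\Gamma$ shatters in the shattering case, and $\Gamma^*$ orders in the ordering case.
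\end{lem}

\begin{proof}
We begin with the ordering case. Any two markings of $A$ are connected by a sequence of markings in which each step transposes two adjacent elements. So there are markings $\prec_0,\prec_1$ differing by one such transposition, and a formula $\chi$ in the $\Gamma$-entries which belongs to $p_{A,\prec_1}$ but not to $p_{A,\prec_0}$. The transposed elements are not both in $A_*$. After possibly exchanging the markings and negating $\chi$, they are some $e\in A_{I'}$ and some $g$, with $e\prec_0g$ and $g\prec_1e$.

Let $(X,\prec_X)$ be any marked box. Form a box $B$ from $A$ as follows. For each $t\in I'$, replace the point $e_t$ by an interval which is a copy of $X_t$. If $g\in A_*$, replace $g$ by a copy of $X_*$. If $g\in A_{I'}$, replace $g_t$ by a copy of $X_*$ for each $t$ with $g_t\neq e_t$, and fix one such index $t_0$. Collapsing the intervals gives a map $\pi:B_{I'}\sqcup B_*\to A_{I'}\sqcup A_*$.

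The fibre of $\pi$ over $e$ is $X_{I'}$. The fibre over $g$ maps to $X_*$, by the identity if $g\in A_*$ and by the coordinate $t_0$ otherwise. Mark $B$ by ordering the fibres according to $\prec_0$, except that the fibres over $e$ and $g$ are merged into one interval. Order that interval so that its map to $(X_{I'}\sqcup X_*,\prec_X)$ is weakly increasing. Break all remaining ties arbitrarily. Let $b$ realize the type assigned to this marked box.

Each $(x,j)\in X$ gives an embedding $\sigma_{x,j}:A\to B$, which selects $x_t$ in the interval replacing $e_t$, and $j$ in each of the other new intervals. The marking of $B$ pulls back to $\prec_1$ if $j\prec_Xx$, and to $\prec_0$ otherwise. By compatibility of the types,
$$\models\chi\big((b_{\sigma_{x,j}(u)})_{S\in\Gamma,\,u\in A_S}\big)\iff j\prec_Xx.$$
Fix $S\in\Gamma$ and $u\in A_S$, and let $S_1=\{t\in S\cap I':u_t=e_t\}$. Then $\sigma_{x,j}(u)$ depends only on $x|_{S_1}$ and possibly on $j$. It depends on $j$ only if $u_t$ was replaced by $X_*$ for some $t\in S\setminus S_1$, and in that case $S_1\cup\{*\}\subseteq(S\setminus\{t\})\cup\{*\}$. So each entry depends on the coordinates in a face of $\Gamma^*$, and this face does not depend on $X$. After regrouping its variables, $\chi$ witnesses that $\Gamma^*$ orders.

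In the shattering case, we find $\chi$ separating two markings which differ in a single element $e\in A$. Given a marked box $X$, replace each $e_t$ by $X_t$. Mark the fibre over $e$ as in $X$, and mark every other element like its image in $A$. The same argument applies, and now each entry depends only on a subset of its original face.
\end{proof}

For $Z\subseteq I$, let $\Delta_k(I,Z)$ consist of the sets of size at most $1$ and the subsets of $I\setminus Z$ of size at most $k$. This complex is shifted if $*\notin Z$. Put
$$w(I,Z)=|Z|+\lceil|I\setminus Z|/k\rceil.$$

\begin{prop}\label{prop:array}
Suppose $w=w(I,Z)\geq2$.
\begin{enumerate}
\item If $\Delta_k(I,Z)$ shatters, then $T_0$ has IP$_{w-1}$.
\item If $*\notin Z$ and $\Delta_k(I,Z)$ orders, then $T_0$ has FOP$_{w-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove both by induction on $|I|$. In (1), let $\Delta$ be a minimal subcomplex which shatters. In (2), let it be a minimal shifted subcomplex which orders. Fix a witness $\rho$ and types as in Lemma \ref{lem:types}. If all faces have size at most $1$, absorb the entry at the empty face into one of the variables. Then $\rho$ has IP$_{|I|-1}$ or FOP$_{|I|-1}$, respectively, and we are done since $|I|\geq w$.

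Otherwise choose a face $S$ of largest size. In (2), choose it with $*\notin S$ if possible. Then $\Gamma=\Delta\setminus\{S\}$ is a complex. In (2) it is shifted. Indeed, if $S=(S'\setminus\{t\})\cup\{*\}$ with $t\in S'\in\Gamma$, then either $*\in S'$ and $S\subsetneq S'$, or $*\notin S'$ and $|S'|=|S|$. Both contradict the choice of $S$. By minimality and Lemma \ref{lem:remove}, the $\Gamma$-part of $p_{A,m}$ never depends on $m$.

Take a new index $z$, and put $I^+=(I\setminus S)\cup\{z\}$ and $Z^+=Z\cup\{z\}$. Since $S\subseteq I\setminus Z$ and $2\leq|S|\leq k$, we have $|I^+|<|I|$ and $w(I^+,Z^+)\geq w$. Given a box $X$ indexed by $I^+$, let $A$ have sides $X_t$ for $t\in I\setminus S$, and one-point sides for $t\in S$. Let $b$ realize the common $\Gamma$-part of the types $p_{A,m}$. Since $A_S$ is a point, each subset $R\subseteq A$ associated to a marking is defined by $b$ together with one further tuple $c_R$.

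Now let $R\subseteq X$, and suppose that each slice $R_x\subseteq A$, for $x\in X_z$, is associated to a marking. Put the tuple $c_{R_x}$ at $x$, and regard the entries of $b$ at a face $S'$ as entries at $S'\setminus S$. This gives a $\Delta_k(I^+,Z^+)$-array defining $R$, via a fixed regrouping of $\rho$.

In (1), the condition on the slices always holds. It also always holds in (2) when $*\in S$, because then $A_*$ is a point. In these cases $\Delta_k(I^+,Z^+)$ shatters, so by induction $T_0$ has IP$_{w-1}$, and hence also FOP$_{w-1}$. In (2) with $*\notin S$, the condition holds whenever $R$ is downward closed in $*$. Then $\Delta_k(I^+,Z^+)$ orders, and induction gives FOP$_{w-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Let $I=\{0,\dots,nk\}$ and $*=nk$. If $\psi$ has FOP$_{nk}$ or IP$_{nk}$, then the values of the functions form arrays showing that $\Delta_k(I,\emptyset)$ orders or shatters, respectively. Since $w(I,\emptyset)=n+1$, Proposition \ref{prop:array} applies.
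\end{proof}

\subsection{NFOP$_n$ and NIP$_n$}
For the rest of the paper, $T$ is the theory of an infinite dimensional orthogonal space over $K\models T_K$.

\begin{lem}\label{lem:binary}
Suppose the Witt index is infinite, and let $I=\{0,\dots,d\}$ and $*=d$. If $T$ has IP$_d$, then $\Delta_2(I,\emptyset)$ shatters in $T_K$. If $T$ has FOP$_d$, then it orders in $T_K$.
\end{lem}

\begin{proof}
Let the witnessing formula $\varphi$ have $r$ vector variables in total, and fix tuples $a^t_i$ indexed by the sides of a box $A$. Let $U$ be the span of all their vectors. Each $e\in A$ gives a tuple $\bar v$ of $r$ vectors and a tuple $\bar c$ of scalars. The linear maps $U\to K^r$ that are injective on the span of $\bar v$ form a non-empty Zariski open set. Since $K$ is infinite, a single map $h$ has this property for every $e\in A$.

By \eqref{eq:basis}, $\varphi(\bar v,\bar c)$ holds if and only if there are $B$ and $\bar\lambda$ such that $h(\bar v_B)$ is independent, $\bar\lambda$ expresses $h(\bar v)$ in terms of $h(\bar v_B)$, and $\varphi_B^\flat(G(\bar v_B),\bar\lambda,\bar c)$ holds. This is a fixed $L_K$-formula in $h(\bar v)$, $G(\bar v)$ and $\bar c$. Each of these entries depends on at most two coordinates of $e$.
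\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
By Fact \ref{fact:lin}(1), any family of field tuples indexed by a product of two finite sets can be written as $(\beta(\bar x_i,y_j))_{i,j}$, with the $\bar x_i$ tuples of vectors and the $y_j$ independent vectors. Hence if $\rho(z_0,\dots,z_n)$ has IP$_n$ in $K$, then
$$\rho(\beta(\bar x_0,y_0),\dots,\beta(\bar x_n,y_n))$$
has IP$_{2n+1}$: we regard the product of each pair of sides as a single side. If $\rho$ has FOP$_n$, substituting in this way for every variable except the last gives FOP$_{2n}$.

Conversely, suppose $K$ is NFOP$_n$ or NIP$_n$. The Witt index is infinite, either by hypothesis or by Fact \ref{fact:AS}, Lemma \ref{lem:u} and Theorem \ref{thm:class}. Apply Lemma \ref{lem:binary} with $d=2n$, and Proposition \ref{prop:array} with $k=2$ and $w=n+1$. This shows that $T$ is NFOP$_{2n}$ or NIP$_{2n}$, respectively. The implications NIP$_{2n}\Rightarrow{}$NFOP$_{2n+1}\Rightarrow{}$NIP$_{2n+1}$ complete the proof.
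\end{proof}

The formula $\beta(x,y)=0$ has IP$_1$, so this determines every level of the hierarchy for $T$.

\subsection{NSOP$_1$}

\begin{defn}
A formula $\varphi(x,y)$ has \emph{SOP$_2$} if there are $(a_\eta)_{\eta\in2^{<\omega}}$ such that $\{\varphi(x,a_\eta):\eta\in C\}$ is consistent exactly when $C$ is a chain. It has \emph{ATP} \cite{AK} if the same holds with antichains in place of chains.
\end{defn}

\begin{fact}[\cite{Mut}]\label{fact:Mut}
A theory has SOP$_1$ if and only if it has SOP$_2$.
\end{fact}

We first show that finite Witt index is an obstruction. The model for the argument is a tree of spheres in real Hilbert space, where each new sphere is small enough to miss the earlier ones on other branches. Over a general field, an explicit identity replaces smallness.

\begin{thm}\label{thm:sop2}
If the Witt index is finite, then $T$ has SOP$_2$.
\end{thm}

\begin{proof}
By Fact \ref{fact:lin}(3), there is a definable infinite dimensional anisotropic orthogonal space $V_0$. We work in the definable space $E=H\perp V_0$, whose forms we again denote by $q$ and $\beta$. It has Witt index $1$, so any two orthogonal non-zero singular vectors are proportional. Let $\varphi(y,x)$ be the formula
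$$y\neq0\ \wedge\ q(y)=0\ \wedge\ \beta(y,x)=0.$$
We use two observations.
\begin{enumerate}
\item[(a)] If the span of $x,x'$ contains a singular $m$ with $\beta(m,x')\neq0$, then $\varphi(y,x)\wedge\varphi(y,x')$ is inconsistent. Indeed, a solution is orthogonal to $m$, hence a non-zero multiple of $m$, hence not orthogonal to $x'$.
\item[(b)] Any functional on a finite dimensional $U\subseteq E$ is represented by some $v\notin U$ with $q(v)$ outside a prescribed finite set. Indeed, let $v_0$ represent it, and let $U'\supseteq U+Kv_0$ be finite dimensional and non-degenerate. Choose $v_1\in U'^\perp$ with $q(v_1)\neq0$, and take $v=v_0+tv_1$ for a suitable $t\neq0$.
\end{enumerate}

Fix a non-zero singular vector $\ell$. We construct non-singular $x_\eta$ and singular $\ell_\eta$, one node at a time in order of length, so that:
\begin{itemize}
\item $\ell$ and all the $x_\eta$ and $\ell_\eta$ are linearly independent;
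\item $\beta(\ell_\eta,x_\nu)=0$ whenever $\nu\trianglelefteq\eta$;
\item $\varphi(y,x_\eta)\wedge\varphi(y,x_\nu)$ is inconsistent whenever $\eta,\nu$ are incomparable.
\end{itemize}
The second condition makes finite chains consistent, so this gives SOP$_2$.

Suppose $\eta$ is the next node. Let $U$ be the span of the vectors chosen so far, and let $J$ be the set of earlier nodes incomparable with $\eta$. Let $\ell^-$ be the singular vector attached to the immediate predecessor of $\eta$, or $\ell$ if $\eta$ is the root. By (b), choose $v\notin U$ with $\beta(v,\ell^-)=1$, with $\beta(v,x_\nu)=0$ for $\nu\triangleleft\eta$, and with
$$\beta(v,x_\nu)=1\neq q(v)\beta(\ell^-,x_\nu)\qquad(\nu\in J).$$
Put $\ell_\eta=v-q(v)\ell^-$. This vector is singular, lies outside $U$, and is orthogonal to $x_\nu$ for $\nu\triangleleft\eta$. For $\nu\in J$, the scalar $b_\nu=\beta(\ell_\eta,x_\nu)$ is non-zero. Put $\mu_\nu=-b_\nu/q(x_\nu)$ and $r_\nu=\ell_\eta+\mu_\nu x_\nu$. Then $q(r_\nu)=0$ and $\beta(r_\nu,x_\nu)=-b_\nu$.

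By (b) again, choose $z\notin U+K\ell_\eta$ with $\beta(z,\ell_\eta)=0$ and $q(z)\neq0$, and with
$$\beta(z,x_\nu)=\mu_\nu^{-1},\qquad q(z)\neq-(\mu_\nu b_\nu)^{-1}\qquad(\nu\in J).$$
Put $x_\eta=\ell_\eta-z/q(z)$. Then $\beta(\ell_\eta,x_\eta)=0$ and $q(x_\eta)=1/q(z)\neq0$, and linear independence is preserved. For $\nu\in J$, consider
$$m=x_\eta+\mu_\nu x_\nu=r_\nu-z/q(z).$$
Since $\beta(r_\nu,z)=1$, we have
$$q(m)=-\frac1{q(z)}+\frac1{q(z)}=0,\qquad\beta(m,x_\nu)=-b_\nu-\frac1{\mu_\nu q(z)}\neq0.$$
By (a), this completes the step.
\end{proof}

For the rest of this subsection and the next, we assume that the Witt index is infinite. To move configurations into the field, we use a $\Delta$-system lemma for subspaces.

\begin{lem}\label{lem:sun}
Let $(U_\eta)_{\eta\in2^{<\omega}}$ be subspaces of bounded finite dimension. There are a finite dimensional subspace $W$, an integer $m\geq0$, and a self-embedding $f$ of the partial order $2^{<\omega}$ such that the spaces $(U_{f(\eta)}+W)/W$ have dimension $m$ and are linearly independent.
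\end{lem}

\begin{proof}
Write $d_W(\eta)=\dim(U_\eta+W)/W$. Take $m$ least such that, for some finite dimensional $W$ and some $\eta_0$, every $\nu\trianglerighteq\eta_0$ has an extension $\eta$ with $d_W(\eta)\leq m$. Let $W'\supseteq W$ be finite dimensional, and let $\nu\trianglerighteq\eta_0$. By minimality, $d_{W'}\geq m$ on the whole cone above some extension of $\nu$. So some $\eta\trianglerighteq\nu$ has $d_W(\eta)=d_{W'}(\eta)=m$. Use this to choose $f(\emptyset)\trianglerighteq\eta_0$ and $f(\eta^\frown i)\trianglerighteq f(\eta)^\frown i$ one at a time, where $W'$ is the sum of $W$ and the spaces already chosen.
\end{proof}

Fix a finite dimensional $W$ with basis $\bar w$. A \emph{frame} for a finite tuple $a$ is a tuple $\bar v$ of vectors, independent over $W$, such that the vectors of $a$ lie in the span of $\bar w\bar v$. The \emph{code} of the framed tuple lists the scalars of $a$, the coordinates of the vectors of $a$ in the basis $\bar w\bar v$, and the entries of $G(\bar w\bar v)$ involving $\bar v$.

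Given $\varphi(x,y)$ and the lengths of two frames, Proposition \ref{prop:flat} provides an $L_K$-formula $\tilde\varphi$, with parameters $G(\bar w)$, such that
\begin{equation}\label{eq:code}
\varphi(a,a')\iff\tilde\varphi(\kappa,\kappa',\beta(\bar v,\bar v'))
\end{equation}
whenever $a,a'$ have codes $\kappa,\kappa'$ and frames $\bar v,\bar v'$ that are jointly independent over $W$. Here $\beta(\bar v,\bar v')$ is the matrix of values of $\beta$. Repeated use of Lemma \ref{lem:ext} gives the following.

\begin{itemize}
\item[$(\star)$] Given finitely many frames that are jointly independent over $W$, every field tuple of the right length is the code of a framed tuple whose frame is independent from them over $W$ and has any prescribed matrices of $\beta$-values against them.
\end{itemize}

\begin{prop}\label{prop:tree}
If $T$ has SOP$_2$ or ATP, then $K$ has the same property.
\end{prop}

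\begin{proof}
Let $\varphi(x,y)$ and $(a_\eta)$ be witnesses. Call a set of nodes \emph{good} if it is a chain in the first case, and an antichain in the second. By Lemma \ref{lem:sun}, we may assume that the $a_\eta$ have frames of a common length which are jointly independent over some $W$. Let $\kappa_\eta$ be their codes. Let $r$ be the number of vector variables in $x$. Using frames of length $r$ for $x$, put $\psi(z,z')=\exists s\,\tilde\varphi(z,z',s)$.

If $\psi(z,\kappa_\eta)\wedge\psi(z,\kappa_\nu)$ is consistent for distinct $\eta,\nu$, then $(\star)$ and \eqref{eq:code} give a solution of $\varphi(x,a_\eta)\wedge\varphi(x,a_\nu)$. So pairs which are not good remain inconsistent.

Let $C$ be a finite good set, let $b$ satisfy $\varphi(x,a_\eta)$ for all $\eta\in C$, and choose a frame of length $r$ for $b$. Modulo $W$, its span meets the span of the frame of $a_\eta$ non-trivially for at most $r$ nodes $\eta$. By \eqref{eq:code}, the code of $b$ satisfies $\psi(z,\kappa_\eta)$ for all but at most $r$ nodes of $C$.

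Let $r_0$ be least such that, in the cone above some node $\eta$, every finite good set becomes $\psi$-consistent after deleting at most $r_0$ nodes. Suppose $r_0>0$. Then there is a finite $\psi$-inconsistent good set $C_0$ above $\eta^\frown0$. In the case of chains, let $\nu$ properly extend the top of $C_0$. In the case of antichains, let $\nu=\eta^\frown1$. For every finite good $C$ above $\nu$, the disjoint union $C_0\cup C$ is good, and one of the nodes deleted from it must lie in $C_0$. So $r_0-1$ deletions suffice above $\nu$, a contradiction. Thus $r_0=0$, and the codes in the cone above $\eta$ witness the property in $K$.
\end{proof}

Part (1) of the Main Theorem now follows from Theorem \ref{thm:sop2}, Proposition \ref{prop:tree} and Fact \ref{fact:Mut}, since any formula of the field is also a formula of $T$. Combining it with Theorems \ref{thm:class} and \ref{thm:geom}, we obtain:

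\begin{cor}
Suppose $T_K$ is an NSOP$_1$ theory of infinite fields. The theory of infinite dimensional orthogonal spaces, or of infinite dimensional quadratic geometries, over models of $T_K$ has exactly one NSOP$_1$ completion. It is the only completion if and only if $u(K)<\infty$.
\end{cor}

\subsection{The strong order properties}
For $n\geq3$, a formula $\varphi(x,y)$ has \emph{SOP$_n$} if the relation it defines has no directed cycle of length $n$, but there are $(a_i)_{i<\omega}$ with $\varphi(a_i,a_j)$ for all $i<j$. A theory has \emph{SOP} if it defines a strict partial order with an infinite chain. Chernikov \cite{Che} has recently shown that SOP$_3$ is equivalent to SOP$_2$; we do not use this.

\begin{proof}[Proof of the Main Theorem, part (3)]
Each of SOP$_n$, SOP and ATP passes from $K$ to $T$. The converse for ATP is Proposition \ref{prop:tree}.

Let $\varphi$ and $(a_i)$ witness SOP$_n$ or SOP in $T$, with $\varphi(a_i,a_j)$ for $i<j$. Apply Lemma \ref{lem:sun} with $U_\eta$ the span of the vectors of $a_{|\eta|}$, and restrict to a branch. We may then assume that the $a_i$ have frames of a common length which are jointly independent over some $W$. Let $\kappa_i$ be their codes, and put
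$$\psi_\exists(z,z')=\exists s\,\tilde\varphi(z,z',s),\qquad\psi_\forall(z,z')=\forall s\,\tilde\varphi(z,z',s).$$
By \eqref{eq:code}, $\psi_\exists(\kappa_i,\kappa_j)$ holds for $i<j$.

For SOP$_n$, suppose that $z_0,\dots,z_{n-1}$ is a $\psi_\exists$-cycle with witnesses $s_0,\dots,s_{n-1}$. As $n\geq3$, the pairs $\{i,i+1\}$, taken modulo $n$, are distinct. So $(\star)$ gives framed tuples with codes $z_i$ and jointly independent frames such that $\beta(\bar v_i,\bar v_{i+1})=s_i$. These tuples form a $\varphi$-cycle, which is impossible. Hence $\psi_\exists$ has SOP$_n$.

For SOP, apply $(\star)$ to three codes, prescribing the outer matrix arbitrarily. Transitivity of $\varphi$ then gives
$$\psi_\exists(z,z')\wedge\psi_\exists(z',z'')\ \Longrightarrow\ \psi_\forall(z,z'').$$
So $\psi_\forall$ is transitive, and $(\kappa_{2i})_{i<\omega}$ is a chain for it. If $\psi_\forall(z,z)$ held, two tuples with code $z$ and jointly independent frames would be related by $\varphi$ in both directions. Thus $\psi_\forall$ is a strict partial order with an infinite chain, and $K$ has SOP.
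\end{proof}

\begin{thebibliography}{99}
\bibitem{ACT} A. Abd Aldaim, G. Conant and C. Terry, \emph{Higher arity stability and the functional order property}, Selecta Math. 31 (2025), article 59.
\bibitem{AH} F. Abramson and L. Harrington, \emph{Models without indiscernibles}, J. Symbolic Logic 43 (1978).
\bibitem{AK} J. Ahn and J. Kim, \emph{SOP$_1$, SOP$_2$, and antichain tree property}, Ann. Pure Appl. Logic 175 (2024).
\bibitem{Bos} Y. Bossut, \emph{A note on some examples of NSOP$_1$ theories}, arXiv:2304.05404.
\bibitem{CHr} G. Cherlin and E. Hrushovski, \emph{Finite structures with few types}, Princeton University Press, 2003.
\bibitem{Che} A. Chernikov, \emph{SOP$_2$=SOP$_3$}, arXiv:2608.13291.
\bibitem{CHe} A. Chernikov and Y. He, \emph{The Composition Lemma for $n$-dependence}, arXiv:2609.01230.
\bibitem{CH2} A. Chernikov and N. Hempel, \emph{On $n$-dependent groups and fields II}, Forum Math. Sigma 9 (2021).
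\bibitem{CH3} A. Chernikov and N. Hempel, \emph{On $n$-dependent groups and fields III. Multilinear forms and invariant connected components}, arXiv:2412.19921.
\bibitem{CKS} A. Chernikov, I. Kaplan and P. Simon, \emph{Groups and fields with NTP$_2$}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{CPT} A. Chernikov, D. Palac\'in and K. Takeuchi, \emph{On $n$-dependence}, Notre Dame J. Form. Log. 60 (2019).
\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, American Mathematical Society, 2008.
\bibitem{Gra} N. Granger, \emph{Stability, simplicity and the model theory of bilinear forms}, PhD thesis, University of Manchester, 1999.
\bibitem{Hem} N. Hempel, \emph{On $n$-dependent groups and fields}, Math. Log. Q. 62 (2016).
\bibitem{KSW} I. Kaplan, T. Scanlon and F. Wagner, \emph{Artin--Schreier extensions in NIP and simple fields}, Israel J. Math. 185 (2011).
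\bibitem{KR} C. Kestner and N. Ramsey, \emph{Some model theory of quadratic geometries}, arXiv:2408.10196.
\bibitem{Mut} S. Mutchnik, \emph{On NSOP$_2$ theories}, J. Eur. Math. Soc.; arXiv:2206.08512.
\bibitem{NR} J. Ne\v{s}et\v{r}il and V. R\"odl, \emph{Ramsey classes of set systems}, J. Combin. Theory Ser. A 34 (1983).
\bibitem{Sim} P. Simon, \emph{A guide to NIP theories}, Cambridge University Press, 2015.
\bibitem{SAH} R. Solovay, R. Arthan and J. Harrison, \emph{Some new results on decidability for elementary algebra and geometry}, Ann. Pure Appl. Logic 163 (2012).
\bibitem{Wal} E. Walsberg, \emph{Trace definability IV: higher arity notions}, arXiv:2605.19513.
\end{thebibliography}

\end{document}
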